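# Classical Gluon Production in Nucleus–Nucleus Collisions at Large Transverse Momentum: Saturation Corrections in Both Nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the large-$k_T$ behavior of the classical gluon spectrum in the McLerran–Venugopalan model, keeping saturation corrections to all orders in both nuclei. The coefficients $c_{n,m}$ of $Q_{s1}^{2n}Q_{s2}^{2m}$ with $n,m\ge2$ enter at order $\ln k_T/k_T^6$. At fixed proper time, all of these terms are generated by one gauge-invariant correlator of the soft fields. For the first saturation correction in the projectile we take the late-time limit and reduce this correlator to explicit integrals, exact in the target density and in $N_c$. The lowest coefficient is found in closed form: with a gluon mass $\Lambda$ as the infrared regulator, $c_{2,2}\simeq-(C_F/12\pi^3)(k_T^2/\Lambda^2)\ln(k_T^2/\Lambda^2)$. It grows as a power of $k_T/\Lambda$, contrary to the expectation that the coefficients are polynomials in $\ln(k_T/\Lambda)$.

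## I. INTRODUCTION

The gluons released in the first instants of a heavy ion collision set the initial conditions for its later evolution. In saturation physics their spectrum is given at leading order by the classical Yang–Mills field of the McLerran–Venugopalan (MV) model [2,3]. It depends on the saturation scales $Q_{s1}$ of the projectile and $Q_{s2}$ of the target. Following Chirilli, Kovchegov and Wertepny [1], we write the azimuthally averaged spectrum as

$$
\mathcal N(k)\equiv\frac{dN}{d^2k\,d^2b\,dy}=\frac1{\alpha_s}\sum_{n,m\ge1}c_{n,m}\left(\frac{Q_{s1}^2}{k^2}\right)^{n}\left(\frac{Q_{s2}^2}{k^2}\right)^{m},\tag{1}
$$

with $k=k_T$. The individual terms of the sum will be denoted $\mathcal N_{nm}$.

The coefficient $c_{1,1}$ was found in [3,4], and all $c_{1,m}=c_{m,1}$ follow from the proton–nucleus ($p+A$) solution [5,6], recently rederived by on-shell recursion [7]. The order-$g^3$ amplitude was obtained in [1] as a first step towards $c_{2,m}$; see also [8,9]. Li and Skokov added the order-$g^5$ amplitude and so completed the first saturation correction for fixed sources [10,11]. They then averaged over the target in a dipole approximation and evaluated the dominant terms numerically [12]. The full problem has been solved on the lattice [13,14]. To our knowledge, no coefficient with $n,m\ge2$ has been evaluated analytically. In [1] these coefficients were taken to be polynomials in $\ln(k/\Lambda)$, with $\Lambda$ the infrared cutoff.

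Our goal is their leading behavior at $k\gg\Lambda$. With $L=\ln(k^2/\Lambda^2)$, we find

$$
c_{n,m}=\frac{2C_F}{\pi^3}\left(\frac{k^2}{\Lambda^2}\right)^{n+m-3}\Big[d_{n-1,m-1}\,L+O(1)\Big],\qquad n,m\ge2 .\tag{2}
$$

The $k$-independent numbers $d_{n,m}$ are the Taylor coefficients of a single correlator, given in Eq. (23). This result holds for all $n,m\ge 2$ at fixed proper time $\tau$. For $n=2$ we also take $\tau\to\infty$, which gives the spectrum of outgoing gluons. In particular,

$$
c_{2,2}=-\frac{C_F}{12\pi^3}\,\frac{k^2}{\Lambda^2}\,\big[L+O(1)\big].\tag{3}
$$

The calculation is done order by order in Eq. (1), using expansion by regions [15]. Remainders are estimated by power counting.

The power in Eq. (3) arises because a hard gluon exchanges energy with the soft field produced in the same collision. Broadening and energy loss of external probes in this field were studied in [16–18]. We use the Wilson-line description of [16], where the weak-field forces can also be found. Here, however, the hard gluon is part of the classical field, and its production is correlated with the forces it feels later. This correlation reverses the sign of the effect. Related correlations break transverse-momentum factorization in hadronic collisions [19].

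Section II sets up the problem. The all-order result is derived in Sec. III and applied to the first saturation correction in Sec. IV. We conclude in Sec. V.

## II. THE SETUP

### A. Classical fields

We absorb $g$ into the fields and write $(X\times Y)^a=f^{abc}X^bY^c$. The adjoint matrix $\hat X$ acts as $\hat XY=X\times Y$, and boldface denotes the Hermitian matrix $\boldsymbol X=-i\hat X$. We use $D_i=\partial_i+\hat A_i$, $p\wedge l=\epsilon_{ij}p_il_j$ and $\int_p=\int d^2p/(2\pi)^2$.

Each nucleus $I=1,2$ consists of layers $0\le s\le1$, where $s=0$ is the face that the other nucleus meets first. The covariant-gauge potentials are Gaussian:

$$
\langle\lambda^a_I(s,x)\lambda^b_I(s',y)\rangle=\delta^{ab}\delta(s-s')\int_pe^{ip\cdot(x-y)}w_I(p),\qquad w_I(p)=\frac{2\pi Q_{sI}^2}{N_c\,(p^2+\Lambda^2)^2}.\tag{4}
$$

This normalizes $Q_s$ as in [1]. The adjoint Wilson lines and Weizsäcker–Williams fields are

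$$
U_I(s)=\mathrm P\exp\int_0^sds'\,\hat\lambda_I(s'),\qquad\alpha^i_I(s)=\int_0^sds'\,U_I^{-1}(s')\,\partial_i\lambda_I(s').\tag{5}
$$

When $s$ is omitted, $U_I$ and $\alpha_I$ are taken at $s=1$, and $\lambda_I$ is integrated over $s$.

In the gauge $A_\tau=0$, let $\phi=A_\eta/\tau$, $E_i=\partial_\tau A_i$ and $B=F_{xy}$. The equations of motion are

$$
\frac1\tau\partial_\tau(\tau E_i)+\epsilon_{ij}D_jB+\phi\times D_i\phi=0,\qquad D_iE_i+\phi\times\partial_\tau\phi=0,\qquad\partial_\tau\frac1\tau\partial_\tau(\tau\phi)=D_iD_i\phi .\tag{6}
$$

The initial conditions [3] are $A_i=\alpha_1^i+\alpha_2^i$ and $\phi\simeq\tau E_z/2$, with $E_z=\alpha_2^i\times\alpha_1^i$. Exchanging the nuclei reverses $\phi$ and leaves $A_i$ unchanged.

We use the color-averaged product

$$
\langle\!\langle XY\rangle\!\rangle=\frac{\langle\mathrm{tr}\,\boldsymbol X\boldsymbol Y\rangle}{N_c^2-1}=\frac{N_c}{N_c^2-1}\langle X^aY^a\rangle .\tag{7}
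$$

It includes an average over the direction $v=\vec k/k$ wherever $v$ appears.

### B. The $p+A$ approximation

Work to first order in $\lambda_1$ and gauge-transform by $U\equiv U_2$. The initial data become

$$
A_i(0)=\zeta_i=U\partial_i\lambda_1,\qquad E_z=\partial_iU\,\partial_i\lambda_1,\qquad B_z=\epsilon_{ij}\partial_iU\,\partial_j\lambda_1 .\tag{8}
$$

Splitting $\zeta$ into longitudinal and transverse parts, the solution in momentum space is [6]

$$
A_i=\zeta_i^L+J_0(q\tau)\,\zeta_i^T,\qquad\phi=J_1(q\tau)\,E_z/q .\tag{9}
$$

Let $S(l)$ be the Fourier transform of the dipole $e^{-N_c\Gamma(r)}$, where $\Gamma(r)=\int_pw_2(p)(1-e^{ip\cdot r})$. With $l=q-p$, the power spectra of $E_z$ and $B_z$ in the normalization (7) are

$$
P_E(q)=N_c\int_p(p\cdot l)^2w_1(p)S(l),\qquad P_B(q)=N_c\int_p(p\wedge l)^2w_1(p)S(l).\tag{10}
$$

The two polarizations have amplitudes proportional to $E_z/k$ and $B_z/k$, and the spectrum is $\mathcal N=C_F(P_E+P_B)/(8\pi^4\alpha_sk^2)$ [5,6]. At lowest order $S(l)\to N_cw_2(l)$, which gives

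$$
c_{1,1}=\frac{C_F}{4\pi^3}\,\big[L+O(1)\big].\tag{11}
$$

### C. Hard gluons at finite time

In a soft background, a hard gluon has kinetic transverse momentum $\Pi_i=-iD_i$ and comoving longitudinal momentum $\boldsymbol\phi$. Its comoving energy is

$$
K=\big(\Pi^2+\boldsymbol\phi^2\big)^{1/2}.\tag{12}
$$

At finite $\tau$ we define $2\pi k\,\mathcal N(k)\,dk$ as the number of hard gluons, per unit area and rapidity, with $K$ between $k$ and $k+dk$. This definition is gauge invariant, and $K$ becomes $k_T$ once the gluon has left the fields. The nuclei are taken to be homogeneous except in Sec. IV B.

## III. THE LARGE-$k$ SPECTRUM TO ALL ORDERS

### A. Power counting

The term $\mathcal N_{nm}$ is an integral over the momenta of $n+m$ contractions (4), which we call lines. Each line is either hard ($p\sim k$) or soft ($p\sim\Lambda$). The soft lines build a smooth background that solves Eq. (6) and is kept to all orders. A region with $h$ hard lines and a soft operator of mass dimension $j$ scales as $k^{-2h-j}$. We need terms through $k^{-6}$.

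*Local terms.* Production takes a time of order $1/k$, so it sees the background at one point. The soft Wilson lines at that point drop out, because Eq. (4) is invariant under a constant color rotation of each layer. What remains are products of the $\alpha_I(s)$ and their derivatives.

At a single point, the quantities $U_I^{-1}\partial\cdots\partial\lambda_I$ are again white noises in $s$, with unchanged covariance. A local operator of dimension $j$ therefore averages to a polynomial of degree at most $j/2$ in $Q_{s1}^2$ and $Q_{s2}^2$. Through order $k^{-6}$, local terms thus have $n+m\le3$. They do not affect the coefficients we want.

*Nonlocal terms.* These come from propagation through the background at $\tau\gg1/k$. As shown in Sec. III C, this propagation is unitary and changes the energy by an amount $\boldsymbol\omega=O(k^0)$. It therefore costs at least one power of $1/k$.

A single nucleus produces only a pure gauge, which we remove by a time-independent gauge transformation. If all hard lines belong to one nucleus, the amplitude is then proportional to a soft $\alpha$ of the other, so $j\ge2$ before any propagation. Only two sources of nonlocal terms are left:

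(i) one hard line, with $j=3,4$;

(ii) one hard line from each nucleus, with $j=1,2$.

The $k^{-5}$ terms are proportional to $\mathrm{tr}(\boldsymbol\alpha^i\boldsymbol\alpha^i\boldsymbol\omega)$ in case (i) and to $\mathrm{tr}\,\boldsymbol\omega$ in case (ii). Both vanish because $\boldsymbol\omega$ is an antisymmetric matrix.

In case (i) the hard momentum is fixed by $k$, so there is no hard integral to produce $\ln k$. A logarithm from the interval $1/k\ll\tau\ll1/\Lambda$ would involve the background field strength at $\tau=0$. That operator uses both remaining dimensions and is local. For $n,m\ge2$, case (i) is therefore $O(k^{-6})$ with no logarithm. Its dependence on the boundary between regions cancels against the infrared logarithm of case (ii).

In case (ii), the hard waves can also interact with each other. A wave made by a single hard line carries a soft $\alpha$, so these interactions begin at $j=2$. They are local as well. The merging kernel is a bounded function of the angle between the waves [1], so nearly collinear waves, which stay together longer, give a power-suppressed contribution.

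The coefficient of $\ln k/k^6$ thus comes from case (ii), with linear propagation of the hard wave. We need the density matrix at production through $j=1$, and its subsequent evolution through $j=2$.

### B. Production

To find the term linear in $\alpha_2(s)$, we may switch off the soft field of nucleus 1. That nucleus then enters linearly, and Eq. (8) applies. Averaging over $\lambda_1$ and summing over polarizations gives

$$
E_z(x)E_z^T(y)+B_z(x)B_z^T(y)\to C_{jj}(r)\,\partial_iU(x)\,\partial_iU^T(y),\qquad C_{ij}(r)=\int_pp_ip_j\,w_1(p)\,e^{ip\cdot r},\tag{13}
$$

where $r=x-y$.

Now insert the hard line of nucleus 2 in the layer $s_0$. If both its ends lie on the same Wilson line, it only multiplies Eq. (13) by a constant, and the result is of second order in the soft field. It must therefore connect $U(x)$ to $U^T(y)$.

A soft layer $s$ contributes a factor $1+ir\cdot d\boldsymbol\alpha_2(s)$ to $U(x)U^T(y)$. For $s>s_0$ this factor lies outside the two hard color generators. For $s<s_0$ it lies between them, and $T^cT^dT^c=(N_c/2)T^d$ halves its linear term. Integration over $s_0$ gives the weight $s+(1-s)/2$. Hence $w_2(l)$ is replaced by $w_2(l-\boldsymbol\sigma_2)$, where

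$$
\sigma_I=\int_0^1ds\,\frac{1+s}{2}\,\partial_s\alpha_I(s),\qquad\sigma=\sigma_1+\sigma_2 .\tag{14}
$$

The term linear in $\alpha_1(s)$ follows by exchanging the nuclei. To first order in the soft fields, the polarization-summed density matrix at kinetic momentum $\vec k=p+l$ is

$$
\varrho\propto\frac1{k^2}\int_pp^2\,l^2\,w_1(p-\boldsymbol\sigma_1)\,w_2(l-\boldsymbol\sigma_2).\tag{15}
$$

The shift in $w_2$ multiplies the integrand by $1+4\boldsymbol\sigma_2\cdot l/l^2$. There are two logarithmic regions:

- For $p\ll k$, the factor is $1+4v\cdot\boldsymbol\sigma_2/k$.
- For $l\ll k$, we expand $p^{-2}=k^{-2}(1+2v\cdot l/k)$ and average over the direction of $l$. The factor is again $1+4v\cdot\boldsymbol\sigma_2/k$.

The same holds for $\sigma_1$. Let $\mathcal N_0\propto\ln k^2/k^4$ be the hard part of $\mathcal N_{11}$. To logarithmic accuracy,

$$
\varrho=\mathcal N_0(K_0)-v\cdot\boldsymbol\sigma\,\mathcal N_0'(K_0),\qquad K_0=|\Pi(0)| .\tag{16}
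$$

The first term is proportional to the identity in polarization space. Indeed, $P_E-P_B$ contains $\cos2\vartheta_{pl}$, with $\vartheta_{pl}$ the angle between $p$ and $l$, and so has no logarithm. The $E_z$–$B_z$ correlation vanishes by parity.

### C. Propagation

In background Lorenz gauge, a hard fluctuation obeys the covariant wave equation with a color-spin term linear in the field strength. For $k\tau\gg1$ we normalize its positive-frequency part $\psi$ with the conserved Klein–Gordon product. The adiabatic expansion then gives

$$
i\partial_\tau\psi=H\psi,\qquad H=K+O(1/k),\qquad H=H^\dagger .
$$

Matching to the interval $\tau\lesssim1/k$ adds only local terms with $j\ge2$. We extend $H$ to low momenta in any Hermitian way and call the resulting unitary evolution $\mathcal S$.

For $K_\tau=\mathcal S^\dagger K(\tau)\mathcal S$ we have

$$
\partial_\tau K_\tau=\mathcal S^\dagger\big(\partial_\tau K+i[H-K,K]\big)\mathcal S=\mathcal S^\dagger\big(v\cdot\boldsymbol E+O(1/k)\big)\mathcal S .
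$$

At leading order, $\mathcal S$ moves a wave packet along the ray $x+v\tau$ and parallel-transports its color. Therefore $K_\tau-K_0=\boldsymbol\omega+O(1/k)$, with

$$
\omega(x,v)=\int_0^\tau d\tau'\,\mathcal W^{-1}(\tau')\,v\cdot E(\tau',x+v\tau'),\qquad\partial_{\tau'}\mathcal W=-v\cdot\hat A\,\mathcal W,\quad\mathcal W(0)=1 .\tag{17}
$$

The $O(1/k)$ part of $K_\tau-K_0$ also contributes at order $k^{-6}$. We do not have to calculate it, because unitarity fixes its average. This is the operator version of the relation between drift and diffusion in quasilinear plasma theory.

Let $\mathrm{Tr}$ be the ensemble-averaged trace per unit area, color and polarization. It is cyclic for homogeneous nuclei. For a smooth test function $\chi$ supported at large $k$,

$$
\int_k\mathcal N\chi=\mathrm{Tr}\,[\varrho\,\chi(K_\tau)] .
$$

Define $G$ by $G'=\mathcal N_0'\chi$ and $G(\infty)=0$. Taylor expansion gives

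$$
\mathcal N_0(a)\chi(b)=\mathcal N_0(b)\chi(b)+G(a)-G(b)-\tfrac12\mathcal N_0'(b)\chi'(b)(a-b)^2+O\big((a-b)^3\big).\tag{18}
$$

We integrate this identity against the measure $\mu$ defined by

$$
\mathrm{Tr}[F_1(K_0)F_2(K_\tau)]=\int d\mu(a,b)\,F_1(a)F_2(b).
$$

By cyclicity, the factor $(a-b)^2$ becomes $(K_0-K_\tau)^2\simeq\boldsymbol\omega^2$. The cubic remainder is suppressed by a further power of $1/k$.

The other terms of Eq. (18) involve only the density of states, which $\mathcal S$ does not change. For a function $F$ that is constant at small momenta and varies on the scale $k$, the heat-kernel expansion gives

$$
\mathrm{Tr}\,F(K)=\int_k\Big[F+\frac{F'}{2k}\langle\!\langle\phi^2\rangle\!\rangle\Big]=\int_kF-\frac{F(0)}{4\pi}\langle\!\langle\phi^2\rangle\!\rangle .\tag{19}
$$

The magnetic field first enters at dimension four and can be dropped. Since $\phi=0$ at $\tau=0$ and $G(0)=-\int dk\,\mathcal N_0'\chi$, we obtain

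$$
\mathrm{Tr}[\mathcal N_0(K_0)\chi(K_\tau)]=\int_k\Big[\mathcal N_0\chi-\tfrac12\mathcal N_0'\chi'\langle\!\langle\omega^2\rangle\!\rangle-\frac{\mathcal N_0'\chi}{2k}\langle\!\langle\phi^2\rangle\!\rangle\Big].\tag{20}
$$

The second term of Eq. (16) is already of relative order $1/k$. Its nonlocal contribution is $-\int_k\mathcal N_0'\chi'\langle\!\langle\omega\,v\cdot\sigma\rangle\!\rangle$. Adding it to Eq. (20) and integrating by parts gives

$$
\delta\mathcal N=\tfrac12\nabla_k^2\mathcal N_0\,\langle\!\langle\omega^2+2\omega\,v\cdot\sigma\rangle\!\rangle-\frac{\mathcal N_0'}{2k}\langle\!\langle\phi^2\rangle\!\rangle .\tag{21}
$$

### D. Result

To logarithmic accuracy, $\nabla_k^2\mathcal N_0=16\mathcal N_0/k^2$ and $\mathcal N_0'=-4\mathcal N_0/k$. We conclude that, order by order,

$$
\boxed{\ \sum_{n,m\ge2}\mathcal N_{nm}(k)=\frac{8\,\Delta(\tau)}{k^2}\,\mathcal N_{11}(k)+O(k^{-6})\ }\tag{22}
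$$

where

$$
\boxed{\ \Delta(\tau)=\Big\langle\!\!\Big\langle\omega^2+2\,\omega\,v\cdot\sigma+\tfrac14\phi^2\Big\rangle\!\!\Big\rangle\equiv\Lambda^2\sum_{n,m\ge1}d_{n,m}\Big(\frac{Q_{s1}^2}{\Lambda^2}\Big)^n\Big(\frac{Q_{s2}^2}{\Lambda^2}\Big)^m .\ }\tag{23}
$$

The sum starts at $n=m=1$ because $\omega$ and $\phi$ vanish when either nucleus is absent. Together with Eq. (11), this gives Eq. (2).

The three terms in $\Delta$ describe energy diffusion, its correlation with the kick received at production, and the energy of longitudinal motion. The correlator $\Delta$ does not depend on $k$.

## IV. THE FIRST SATURATION CORRECTION

The coefficients $c_{2,m}$ require $\Delta$ at order $Q_{s1}^2$. We denote this part, which contains all orders in $Q_{s2}^2$, by $\Delta_1$.

### A. Energy gain at first order in the projectile

Let $\vartheta$ be the angle between $q$ and $v$. Equations (9) and (17) give

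$$
\omega^{(1)}(q)=-v\cdot\zeta^T(q)\int_0^{q\tau}dt\,J_1(t)\,e^{it\cos\vartheta}.\tag{24}
$$

The power spectrum of $v\cdot\zeta^T$ is $\sin^2\vartheta\,P_B/q^2$. By reflection symmetry, $\zeta^T$ is uncorrelated with $\zeta^L$. We use

$$
\int\frac{d\vartheta}{2\pi}\sin^2\vartheta\,e^{it\cos\vartheta}=\frac{J_1(t)}t,\qquad\int_0^t\frac{dt'}{t'}J_1(t')J_1(t-t')=J_2(t),
$$

together with $(J_0^2+2J_1^2)'=-2J_1J_2$ and $(J_0^2+J_1^2)'=-2J_1^2/t$ [20]. With all Bessel functions evaluated at $q\tau$, the results are

$$
\begin{aligned}
\langle\!\langle\omega^2\rangle\!\rangle&=\int_q\frac{P_B}{q^2}\,\big[1-J_0^2-2J_1^2\big],\\
\langle\!\langle\omega\,v\cdot\zeta\rangle\!\rangle&=-\frac12\int_q\frac{P_B}{q^2}\,\big[1-J_0^2-J_1^2\big],\\
\langle\!\langle\phi^2\rangle\!\rangle&=\int_q\frac{P_E}{q^2}\,J_1^2 .
\end{aligned}\tag{25}
$$

At this order all projectile layers contribute equally. The weight in Eq. (14) averages to $3/4$, so

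$$
2\langle\!\langle\omega\,v\cdot\sigma_1\rangle\!\rangle=\tfrac32\langle\!\langle\omega\,v\cdot\zeta\rangle\!\rangle .
$$

As $\tau\to\infty$, the three lines of Eq. (25) tend to $Z$, $-Z/2$ and $M^2$, where

$$
\begin{aligned}
Z&=\int_q\frac{P_B}{q^2}=\frac{N_c}2\int_p\int_l\min(p^2,l^2)\,w_1(p)S(l),\\
M^2&=\frac{P_E(0)}{4\pi}=\frac{N_c}{4\pi}\int_pp^4\,w_1(p)S(p).
\end{aligned}\tag{26}
$$

For $Z$ we used the fact that $\sin^2\vartheta_{pl}/(p+l)^2$ has angular average $1/[2\max(p^2,l^2)]$. For $M^2$ we used $\int_0^\infty dt\,J_1^2/t=1/2$. Collecting terms,

$$
\Delta_1(\infty)=\tfrac14Z+\tfrac14M^2+X,\qquad X=2\langle\!\langle\omega\,v\cdot\sigma_2\rangle\!\rangle .\tag{27}
$$

### B. The late-time limit

The spectrum in Eq. (1) counts outgoing gluons. To define it, we take $\tau\to\infty$ for nuclei with a smooth profile of size $R$, and only then let $R\to\infty$. We now show that at order $Q_{s1}^4$ this spectrum is given by Eq. (27). There are three late-time effects to examine.

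*Waves uncorrelated with the production vertex.* These are free waves, and their effect converges according to Eq. (25). The convergence is uniform in $k$. Recoil only replaces $q\cdot v$ in the phase by $|\vec k+q|-k$, whose modulus still does not exceed $q$. The kernel stays bounded as a function of angle, as the exact amplitude of [1] shows.

*Waves correlated with the vertex.* These appear in $\langle\!\langle\omega\,v\cdot\sigma\rangle\!\rangle$ and in the remainder from case (i). They are emitted within a distance of order $1/\Lambda$ of the vertex, so they travel with the gluon and have amplitude $O(1/\tau)$. At that order the electric and magnetic forces on the gluon cancel. The remaining force is $O(1/\tau^2)$, and the time integrals converge.

*The scalar field.* The limit $M^2$ is nonzero because modes with $q\sim1/\tau$ survive. They act as a mass, which the gluon loses when it leaves the collision zone. Modes with fixed $q$ give a squared mass that falls as $1/\tau$, and their effect during the exit is $O(\ln R/R)$. The surviving modes need a separate calculation.

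Equation (9) reads in coordinate space

$$
\phi(\tau,x)=\frac1{2\pi\tau}\int_{|x-y|<\tau}d^2y\,E_z(y).
$$

For $\tau\gg1/\Lambda$, the field $E_z$ acts as white noise with local strength $4\pi M^2(y)$. The Fourier transform of the squared mass with respect to $x$ is then

$$
\langle\!\langle\phi^2\rangle\!\rangle(\tau,q)=M^2(q)\,\frac{2J_1(q\tau)}{q\tau}.
$$

The gluon energy changes at the rate $\partial_\tau\langle\!\langle\phi^2\rangle\!\rangle/2k$, evaluated on the ray. Averaging over $v$ supplies a factor $J_0(q\tau)$. The total change after the homogeneous stage is therefore proportional to

$$
\int_0^\infty d\tau\,J_0(q\tau)\,\partial_\tau\frac{J_1(q\tau)}{q\tau}=-\int_0^\infty\frac{dt}t\,J_0(t)J_2(t)=0 .\tag{28}
$$

The azimuthally averaged distribution of $K$ is thus unchanged as the gluon leaves, for any smooth profile. Outside the fields $K=k_T$, so Eq. (27) gives the outgoing spectrum.

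### C. The coefficient $c_{2,2}$

Exchanging the nuclei leaves $A_i$, and hence $\omega$, unchanged. At order $Q_{s1}^2Q_{s2}^2$ the correlations with $\sigma_1$ and $\sigma_2$ are therefore equal, and $X=-3Z/4$. At finite time, Eq. (25) gives

$$
\Delta_{11}(\tau)=\int_q\frac1{q^2}\Big\{-\frac{P_B}2\big[1-J_0^2+J_1^2\big]+\frac{P_E}4J_1^2\Big\},\tag{29}
$$

where $S\to N_cw_2$ in Eq. (10). The correlation with the production vertex turns the diffusion term $+Z$ into $-Z/2$.

The late-time integrals are elementary. Write $w_I=(2\pi Q_{sI}^2/N_c)\,u(p^2)$ and $\Omega(t)=\int_t^\infty dt'\,u(t')$. Using $\min(t_1,t_2)=\int_0^\infty dt\,\theta(t_1-t)\theta(t_2-t)$, we find

$$
Z=\frac{Q_{s1}^2Q_{s2}^2}8\int_0^\infty dt\,\Omega^2,\qquad M^2=\frac{Q_{s1}^2Q_{s2}^2}4\int_0^\infty dt\,t^2u^2 .\tag{30}
$$

For any short-range regulator, Eq. (22) then gives

$$
c_{2,2}=\frac{C_F}{8\pi^3}\,k^2L\int_0^\infty dt\,\big[t^2u^2(t)-\Omega^2(t)\big]+O(k^2/\Lambda^2).\tag{31}
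$$

For the regulator (4), $u=(t+\Lambda^2)^{-2}$ and $\Omega=(t+\Lambda^2)^{-1}$. The two integrals equal $1/(3\Lambda^2)$ and $1/\Lambda^2$. Thus $d_{1,1}=-1/24$, and

$$
\boxed{\ \frac{\mathcal N_{22}}{\mathcal N_{11}}=-\frac{Q_{s1}^2Q_{s2}^2}{3\Lambda^2k^2}\,\big[1+O(1/L)\big].\ }\tag{32}
$$

This is Eq. (3).

The $k_T$-factorized ansatz tested in [14] does not contain this term. It is a convolution of two distributions $p^2S(p)$, divided by $k^2$. The second-order part of each distribution falls as $p^{-4}$ up to logarithms. It also integrates to zero, since $\nabla^2\Gamma^2$ vanishes at $r=0$. The ansatz therefore gives $\mathcal N_{22}=O(k^{-8})$ up to logarithms.

### D. All orders in the target

It remains to find $X$ for an arbitrary target. Since $\sigma_2$ contains no projectile field, $X$ involves the second-order energy gain $\omega^{(2)}$. In the gauge of Sec. II B,

$$
X=\int_0^1ds\,(1+s)\,\big\langle\!\big\langle V_a\;U\partial_s\alpha_2^a\big\rangle\!\big\rangle,\qquad V_a=\big\langle v_a\,\omega^{(2)}\big\rangle_v ,\tag{33}
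$$

where $a$ is a transverse index. Appendix A expresses $V_a$ through the first-order fields (9):

$$
V_a(z)=\int_0^\infty\! d\tau\Big\{\int_qe^{iq\cdot z}\Big[\frac{J_1(q\tau)}{2q}\mathcal J_a^T-\frac{iq_a}{q^2}J_1'(q\tau)\mathcal J_0\Big]+\big\langle v_a\,\Theta\times v\cdot E(\tau,z+v\tau)\big\rangle_v\Big\}.\tag{34}
$$

Here $\Theta(\tau)=\int_0^\tau d\tau'\,v\cdot A(\tau',z+v\tau')$, and

$$
\mathcal J_i=-\epsilon_{ij}\big[\partial_j(A_x\times A_y)+A_j\times B\big]-\phi\times\partial_i\phi,\qquad\mathcal J_0=-A_i\times E_i-\phi\times\partial_\tau\phi .\tag{35}
$$

Every term in Eq. (34) is a known kernel acting on $\zeta_i(x)\times\zeta_j(y)$ or on $E_z(x)\times E_z(y)$. The required averages are exact in the MV model:

$$
\begin{aligned}
\big\langle\!\big\langle[\zeta_i(x)\times\zeta_j(y)]\;U\partial_s\alpha^a_2(z)\big\rangle\!\big\rangle&=C_{ij}(x-y)\,T_a,\\
\big\langle\!\big\langle[E_z(x)\times E_z(y)]\;U\partial_s\alpha^a_2(z)\big\rangle\!\big\rangle&=C_{ij}(x-y)\,\partial_{x_i}\partial_{y_j}T_a .
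\end{aligned}\tag{36}
$$

With $\Gamma_{xy}=\Gamma(x-y)$, Appendix B gives

$$
T_a=N_c^2\,\partial_{z_a}\big(\Gamma_{zx}-\Gamma_{zy}\big)\exp\Big[-sN_c\Gamma_{xy}-\frac{(1-s)N_c}2\big(\Gamma_{xy}+\Gamma_{xz}+\Gamma_{yz}\big)\Big].\tag{37}
$$

Equations (26), (27) and (33)–(37) determine $\Delta_1(\infty)$ at finite $N_c$, with no dipole approximation. Expanding the exponentials in $Q_{s2}^2$ gives every $d_{1,m}$, and through Eq. (2) the leading term of every $c_{2,m}$.

### E. Cross-checks

First, we can obtain the lowest-order value of $X$ without exchanging the nuclei. At order $Q_{s2}^2$, one of the two first-order fields in $\omega^{(2)}$ is the unscattered pure gauge $\partial_i\lambda_1$. Removing it by a gauge transformation gives $\omega^{(2)}=-\lambda_1\times\omega^{(1)}$, plus a term proportional to $\langle\lambda_1\partial_i\lambda_1\rangle=0$. Hence

$$
\langle\!\langle\omega^{(2)}\,v\cdot\partial\lambda_2\rangle\!\rangle=\langle\!\langle\omega^{(1)}\,v\cdot(\lambda_1\times\partial\lambda_2)\rangle\!\rangle .
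$$

The vector $\lambda_1\times\partial_i\lambda_2$ differs from $\zeta_i$ by a gradient, so the right side equals $-Z/2$. Equation (33) then gives $X=-3Z/4$, as in Sec. IV C.

Second, we can compare with the order-$g^3$ amplitude. The transverse part of the field (9) rotates the color of the hard gluon by

$$
\Theta(\infty,l)=\frac{v\cdot\zeta^T(l)}{|v\wedge l|}\propto\mathrm{sgn}(v\wedge l)\,\frac{B_z(l)}{l^2}.
$$

In the momentum-space amplitude of [1], the term with $\mathrm{Sign}(k\times l)$ has this form when the gluon $l$ is soft. It is the lowest-order amplitude multiplied by $\mathrm{Sign}(k\times l)\,(q_1\times l)/l^2$, where $q_1\times l$ is the curl of the scattered projectile field.

## V. OUTLOOK

Equations (22) and (23) give the leading large-$k$ term of the saturation corrections involving at least two nucleons from each nucleus. They show that the double series (1) is not an expansion in inverse powers of $k$. Terms of arbitrarily high order can enter at $k^{-6}$, where they form a series in $Q_s^2/\Lambda^2$.

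For $Q_s\gg\Lambda$ one should therefore use $\Delta$ without expanding it. Saturation of the target then removes the factor $1/\Lambda^2$ from Eq. (26):

$$
Z\simeq\tfrac14Q_{s1}^2\ln(Q_{s2}^2/\Lambda^2),\qquad M^2\simeq\tfrac12Q_{s1}^2 .
$$

Several questions remain open. We have not computed the constant that accompanies $L$ in Eq. (2), and we have evaluated the integrals for $X$ only at lowest order in the target. For $n,m\ge3$ our result holds at fixed $\tau$. Since $M^2\tau^2$ is dimensionless, we expect those coefficients to grow with time for infinite nuclei, but we have not shown this.

The correlator $\Delta$ involves only soft fields and light-like Wilson lines, so it can be measured with the lattice methods of [16]. Equation (22) then determines the $\ln k/k^6$ term of the spectrum at momenta that the lattice itself does not resolve.

## APPENDIX A: THE SECOND-ORDER FIELD ON THE RAY

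The second-order part of $\alpha_1$ enters $\omega^{(2)}$ linearly. Its projectile average vanishes because $f^{abb}=0$, so we may set $A^{(2)}(0)=0$. Equation (6) gives

$$
\Big(\partial_\tau^2+\frac1\tau\partial_\tau+q^2\Big)A_i^{(2)T}=\mathcal J_i^T,\qquad\partial_iE_i^{(2)}=\mathcal J_0,
$$

with the currents (35).

Expanding $\mathcal W^{-1}=1+\hat\Theta$ in Eq. (17) produces the last term of Eq. (34). The rest is the integral of $v\cdot E^{(2)}$ along the ray, for which we use

$$
\big\langle v_av_j\,e^{iq\cdot v\tau}\big\rangle_v=\Big(\delta_{aj}-\frac{q_aq_j}{q^2}\Big)\frac{J_1(q\tau)}{q\tau}+\frac{q_aq_j}{q^2}J_1'(q\tau).
$$

The longitudinal field is $E_a^{(2)L}=-iq_a\mathcal J_0/q^2$, which gives the second term of Eq. (34).

For the transverse field, define $f=J_1(q\tau)/(2q\tau)=(J_0+J_2)/4$. This function decays as $\tau^{-3/2}$ and satisfies

$$
\Big(\partial_\tau^2+\frac1\tau\partial_\tau+q^2\Big)f=\frac{J_2}{\tau^2}.
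$$

Integrating by parts, with vanishing boundary terms,

$$
\int_0^\infty d\tau\,\frac{J_1}{q\tau}\,\partial_\tau A_a^{(2)T}=\int_0^\infty\tau\,d\tau\,\frac{J_2}{\tau^2}\,A_a^{(2)T}=\int_0^\infty\tau\,d\tau\,f\,\mathcal J_a^T .
$$

This is the first term of Eq. (34).

## APPENDIX B: THE TARGET AVERAGE

Averaging Eq. (8) over $\lambda_1$ gives Eq. (36), with

$$
T_i=\frac{N_c}{N_c^2-1}\,f^{abc}\,\big\langle U^{bd}(x)\,U^{cd}(y)\,[U(1,s;z)\,\partial_i\lambda_2(s,z)]^a\big\rangle .
$$

Here $U(1,s)=U_2(1)U_2^{-1}(s)$, and $a,b,c,d$ are color indices. We average layer by layer, as in [21].

1. Before the layer $s$, the lines at $x$ and $y$ form a color singlet. They give $\delta^{bc}e^{-sN_c\Gamma_{xy}}$.

2. In the layer $s$, the field $\partial_i\lambda_2(s,z)$ is contracted with one of these two lines. This replaces $\delta^{bc}$ by $f^{abc}\,\partial_{z_i}(\Gamma_{zx}-\Gamma_{zy})$.

3. After the layer $s$, three adjoint lines propagate in the singlet state $f^{abc}$. Each pair is in the adjoint representation, so the state decays at the rate $(N_c/2)(\Gamma_{xy}+\Gamma_{xz}+\Gamma_{yz})$.

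The final contraction $f^{abc}f^{abc}=N_c(N_c^2-1)$ gives Eq. (37).
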